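\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{On odd covers and the rank of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An odd cover of a graph $G$ is a collection of complete bipartite graphs whose symmetric difference is $G$. The least size $b_2(G)$ of an odd cover is known to lie between $r/2$ and $r$, where $r$ is the rank of $G$ over $\F$.
We prove that the maximum of $b_2$ over all graphs of rank $r$ is $r/\log_2(9/4)+O(\log r)$, and that almost all graphs of rank $r$ and order much larger than $r$ are asymptotically extremal.
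We also show that deciding whether $b_2(G)=r/2$ is NP-complete and that, if learning parity with noise is hard, the threshold for approximating $b_2$ in polynomial time is exactly $1/\log_2(3/2)$.
Along the way, we answer a question of Buchanan et al.\ by finding, for every graph $G$, a graph $H$ with $b_2(G+H)=b_2(H)$.
\end{abstract}

\maketitle

\section{Introduction}

Graham and Pollak~\cite{GP} proved that the edges of $K_n$ cannot be partitioned into fewer than $n-1$ bicliques (complete bipartite graphs). Babai and Frankl~\cite{BF} asked what becomes of this bound if an edge may be used any odd number of times, and de Beaudrap~\cite{dB} raised the corresponding problem for an arbitrary graph $G$. Following~\cite{odd1}, an {\em odd cover} of $G$ is a collection of bicliques on subsets of $V(G)$ such that two vertices are adjacent in $G$ exactly when they are adjacent in an odd number of the bicliques. The least size of an odd cover is denoted by $b_2(G)$.

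The study of this parameter revolves around the rank $r_2(G)$ of the adjacency matrix over $\F$, which is always even. A biclique has rank at most $2$, so
\begin{equation}\label{eq:rank}
b_2(G)\ge \frac{r_2(G)}{2}.
\end{equation}
Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach, and Yin~\cite{odd2} call an odd cover attaining this bound {\em perfect}. Bipartite graphs have perfect odd covers~\cite{odd1}, and~\eqref{eq:rank} is off by at most one for cliques~\cite{odd1}, for unions of cycles, and for unions of odd cliques~\cite{odd2}. After partial results in~\cite{RSV,odd1,odd2,LT}, the exact value of $b_2(K_n)$ was recently found for all $n$ by Huang, Yang, and Chen~\cite{HYC}.

Two basic problems about general graphs have remained: {\em How far can $b_2(G)$ be from the rank bound? Can we recognize the graphs which attain it?} For the first, it suffices to consider a single graph $T_k$ on $4^k$ vertices, which contains every twin-free graph of rank $2k$ as an induced subgraph~\cite{GR}. The best previous bounds that we know of are the following.

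\begin{thm}[\cite{odd1}]\label{thm:old}
For every positive integer $k$,
\[
k\log_3 4\le b_2(T_k)\le 2k.
\]
The upper bound is attained for $k=1$ and $k=2$.
\end{thm}

Here $\log_3 4=1.2618\ldots$. We show that neither constant is the right one. Throughout the paper, let
\[
\gamma=\frac{1}{\log_2(3/2)}=1.7095\ldots.
\]
Our main result, Theorem~\ref{thm:main}, states that
\[
\gamma k\;\le\;\max\{b_2(G): r_2(G)=2k\}\;\le\;\gamma k+2\log_2k+7.
\]
Moreover, the worst case is typical. By Theorem~\ref{thm:typical}, if $k$ and $n/k$ tend to infinity, then almost every graph of order $n$ and rank $2k$ has $b_2(G)=(\gamma+o(1))k$. The inequality behind the lower bound also settles Question~1 of~\cite{odd2}, which asks whether every graph $G$ can be added to some graph $H$ as a disjoint part without increasing $b_2(H)$. This was shown in~\cite{odd2} for $G=K_2$ and $G=K_3$, and we prove it for all $G$ (Theorem~\ref{thm:absorb}).

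As for the second problem, necessary conditions for a perfect odd cover are given in~\cite{odd2}, and a quadratic-form obstruction is used in~\cite{HYC}. In Theorem~\ref{thm:np}, we prove that deciding whether a graph has a perfect odd cover is NP-complete. Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no family of efficiently verifiable obstructions can be complete. Finally, our main result lets us approximate $b_2$ in polynomial time within any factor larger than $\gamma$. We show that no factor smaller than $\gamma$ is achievable if learning parity with noise is hard (Theorem~\ref{thm:approx}). This is the only result in the paper which rests on an unproved assumption.

We use the following notation. The subgraph of $G$ induced by $S$ is $G[S]$, and $G+H$ is the disjoint union of $G$ and $H$. Two vertices are {\em twins} if they have the same open neighborhood. A partite set of a biclique is allowed to be empty. All vector spaces, matrices, and ranks are over $\F$, and $h$ denotes the binary entropy function.

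In Section~\ref{sec:general}, we translate odd covers into linear algebra and prove a lower bound in terms of induced bicliques (Theorem~\ref{thm:delete}), on which Sections~\ref{sec:rank} and~\ref{sec:disjoint} depend. Section~\ref{sec:rank} contains the main theorem and its counterpart for typical graphs. Section~\ref{sec:disjoint} treats disjoint unions. Section~\ref{sec:complexity} concerns complexity, with perfect odd covers in Subsection~\ref{sub:np} and approximation in Subsection~\ref{sub:approx}.

\section{Representations and Induced Bicliques}\label{sec:general}

Let $W_k=(\F^2)^k$. We view $v\in W_k$ as a word with $k$ {\em places}, each holding one of the letters $00,01,10,11$, and we write $x_i(v),y_i(v)$ for the two bits in place $i$. The form
\[
\ip uv=\sum_{i=1}^k\big(x_i(u)y_i(v)+y_i(u)x_i(v)\big)
\]
is alternating and nondegenerate. An {\em isometry} is a linear bijection of $W_k$ which preserves it. A subspace is {\em isotropic} if the form vanishes on it, and an {\em isotropic flat} is a translate of such a subspace. The largest size of an isotropic flat in $W_k$ is $2^k$.

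The graph $T_k$ has vertex set $W_k$, with $u$ adjacent to $v$ when $\ip uv=1$. For $S\subseteq W_k$, we abbreviate $b_2(T_k[S])$ to $b_2(S)$. A {\em representation} of a graph $G$ in $W_k$ is a map $s\colon V(G)\to W_k$ such that $\ip{s(u)}{s(v)}=1$ if and only if $uv\in E(G)$. It is {\em spanning} if its image spans $W_k$. Put $\Sigma=\{00,01,10\}$. We use three facts from~\cite{GR,odd1} freely.
\begin{enumerate}[{\it (i)}]
\item A graph has rank $2k$ if and only if it has a spanning representation in $W_k$. One can be found by Gaussian elimination.
\item We have $b_2(G)\le m$ if and only if $G$ has a representation with image in $\Sigma^m\subseteq W_m$. The bits in place $i$ record membership in the two partite sets of the $i$th biclique, and the missing letter $11$ says that these sets are disjoint.
\item If $s$ is a representation of $G$, then $b_2(G)=b_2(s(V(G)))$, since vertices with the same image are twins.
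\end{enumerate}
In particular, $b_2(T_k)$ is the maximum of $b_2$ over the graphs of rank $2k$.

Our first lemma is a variant of~\cite[Theorem~3]{odd2}.

\begin{lem}\label{lem:linear}
Let $s$ be a spanning representation of $G$ in $W_k$, let $w$ be any representation of $G$ in $W_m$, and let $U$ be the span of the image of $w$. Then there is a unique linear map $\pi\colon U\to W_k$ with $\pi\circ w=s$, and $\pi$ preserves the form. If $m=k$, then $\pi$ is an isometry.
\end{lem}

\begin{proof}
Suppose that $\sum_{v\in I}w(v)=0$ for some $I\subseteq V(G)$. For every vertex $u$,
\[
\Big\langle \sum_{v\in I}s(v),s(u)\Big\rangle=\Big\langle \sum_{v\in I}w(v),w(u)\Big\rangle=0.
\]
Since $s$ is spanning, $\sum_{v\in I}s(v)=0$. Hence $\pi$ is well defined. It preserves the form on a spanning set, and so on all of $U$. It is surjective, so if $m=k$ then $U=W_k$ and $\pi$ is bijective.
\end{proof}

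Next, we observe that a small subspace can be added to a set at a small cost.

\begin{lem}\label{lem:shift}
If $S\subseteq W_k$ and $D$ is a subspace of $W_k$, then
\[
b_2(S+D)\le b_2(S)+2\dim D.
\]
\end{lem}

\begin{proof}
By induction, we may assume that $D=\{0,t\}$. Write each $v\in S+D$ as $a(v)+f(v)t$ with $a(v)\in S$ and $f(v)\in\F$, and let $g(v)=\ip{a(v)}{t}$. Then
\[
\ip uv=\ip{a(u)}{a(v)}+\big(f(u)g(v)+g(u)f(v)\big).
\]
The first term defines a graph with an odd cover of size $b_2(S)$. The second defines the complete tripartite graph whose parts are the sets on which $(f,g)$ equals $(1,0)$, $(0,1)$, and $(1,1)$. This graph splits into two bicliques.
\end{proof}

We now come to the lower bound. Let $\beta(G)$ be the largest number of vertices of $G$ which induce a biclique, independent sets included. Random deletion arguments for biclique coverings go back to Hansel~\cite{Hansel} and Katona and Szemer\'edi~\cite{KS}. Deleting one class out of three, as we do, is the standard proof of the $2(3/2)^m$ bound for ternary perfect hash codes (see~\cite{Elias}).

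\begin{thm}\label{thm:delete}
Every graph $G$ satisfies $|V(G)|\le (3/2)^{b_2(G)}\beta(G)$.
\end{thm}

\begin{proof}
Let $(X_1,Y_1),\dots,(X_m,Y_m)$ be a minimum odd cover, and put $Z_i=V(G)\setminus(X_i\cup Y_i)$. Independently for each $i$, delete one of $X_i,Y_i,Z_i$ uniformly at random. The set $S$ of surviving vertices has expected size $(2/3)^m|V(G)|$. On $S$, the $i$th biclique has no edges if $X_i$ or $Y_i$ was deleted, and it is a cut of the complete graph on $S$ if $Z_i$ was deleted. A symmetric difference of cuts is a cut, so $G[S]$ is a biclique and $|S|\le\beta(G)$.
\end{proof}

\begin{lem}\label{lem:flat}
A set of vertices which induces a biclique in $T_k$ lies in an isotropic flat.
\end{lem}

\begin{proof}
Let $S$ be such a set, and let $c\colon S\to\F$ indicate one partite set. Then $\ip uv=c(u)+c(v)$ for all $u,v\in S$. Fixing $w\in S$, we obtain $\ip{u+w}{v+w}=\ip uv+\ip uw+\ip wv=0$. Thus $S+w$ spans an isotropic subspace.
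\end{proof}

Theorem~\ref{thm:delete} and Lemma~\ref{lem:flat} give the following.

\begin{cor}\label{cor:count}
Every $S\subseteq W_k$ satisfies $|S|\le 2^k(3/2)^{b_2(S)}$. In particular, a twin-free graph $G$ has at most $2^{r_2(G)/2}(3/2)^{b_2(G)}$ vertices.
\end{cor}

Equality holds for $S=\Sigma^k$. In view of~\eqref{eq:rank}, the corollary strengthens the inequality $|V(G)|\le 3^{b_2(G)}$ for twin-free graphs, from which the lower bound in Theorem~\ref{thm:old} was derived.

\section{Graphs of Given Rank}\label{sec:rank}

In this section, we show that Corollary~\ref{cor:count} is essentially tight for $T_k$, and then that a linear number of random vertices of $T_k$ is almost as hard to cover as the whole graph.

\subsection{The extremal value}

We first cover most of $T_k$. The idea is to give each vertex many interchangeable lifts in a larger space, so that one of them is likely to avoid the letter $11$. In the language of~\cite{CRSS}, the lifts are the representatives of a logical operator in a random stabilizer code. We use Witt's theorem~\cite{Taylor}: every form-preserving linear bijection between two subspaces of $W_m$ extends to an isometry of $W_m$.

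\begin{prop}\label{prop:most}
For every $k\ge1$, there is a set $S\subseteq W_k$ with $|S|\ge\frac34\cdot4^k$ and $b_2(S)\le\lceil\gamma k\rceil+4$.
\end{prop}

\begin{proof}
Let $m=\lceil\gamma k\rceil+4$, so that $m\ge6$. Write $W_m=W_k\oplus W_{m-k}$, and fix an isotropic subspace $R$ of $W_{m-k}$ of size $2^{m-k}$. Choose an isometry $\phi$ of $W_m$ uniformly at random. For $v\in W_k$, let
\[
\xi_v=|\{r\in R:\phi(v+r)\in\Sigma^m\}|,
\]
and let $S=\{v:\xi_v>0\}$. Note that $\ip{\phi(u+r)}{\phi(v+r')}=\ip uv$ for all $u,v\in W_k$ and $r,r'\in R$. Choosing one lift in $\Sigma^m$ for each $v\in S$ therefore shows that $b_2(S)\le m$. Since $0\in S$, it suffices to prove that $\Pr(\xi_v=0)\le1/4$ for each $v\ne0$.

The vectors $v+r$, for $r\in R$, are distinct, nonzero, and pairwise orthogonal. By Witt's theorem, the image of any one of them is a uniformly random nonzero vector. It lies in $\Sigma^m$ with probability
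\[
p=\frac{3^m-1}{4^m-1}.
\]
Since $(3/2)^{\gamma k}=2^k$, the mean $\mu=2^{m-k}p$ of $\xi_v$ satisfies
\[
\mu\ge 2^{-k}(3/2)^m(1-3^{-m})\ge(3/2)^4(1-3^{-6})>5.
\]

Similarly, the image of any two of these vectors is uniform among the $(4^m-1)(4^m-4)/2$ ordered pairs of distinct, nonzero, orthogonal vectors. We have $\sum_{a,b\in\Sigma}(-1)^{\ip ab}=5$, so $\Sigma^m$ contains $(9^m+5^m)/2$ ordered orthogonal pairs. Of these, $3\cdot3^m-2$ have a zero member or two equal members. Hence both images lie in $\Sigma^m$ with probability
\[
q=\frac{9^m+5^m-6\cdot3^m+4}{(4^m-1)(4^m-4)}.
\]
The numerator is at most $(3^m-1)^2+5^m$, so for $m\ge6$,
\[
\frac q{p^2}\le\Big(1+\frac{5^m}{(3^m-1)^2}\Big)\Big(1+\frac3{4^m-4}\Big)<1.05.
\]
Thus $\mathbb E\,\xi_v^2\le\mu+1.05\mu^2$, and Chebyshev's inequality gives
\[
\Pr(\xi_v=0)\le\frac1\mu+0.05<\frac14.\qedhere
\]
\end{proof}

To reach the remaining vertices, we borrow the greedy translation argument used to construct linear covering codes (see Cohen and Frankl~\cite{CF}).

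\begin{thm}\label{thm:main}
For every positive integer $k$,
\[
\gamma k\le b_2(T_k)\le\gamma k+2\log_2k+7.
\]
Consequently, the maximum of $b_2$ over all graphs of even rank $r\ge 2$ is $r/\log_2(9/4)+O(\log r)$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:count} with $S=W_k$ gives $(3/2)^{b_2(T_k)}\ge2^k$, which is the lower bound.

Suppose that a set $S\subseteq W_k$ misses a proportion $\delta$ of $W_k$. A vector $v$ is missed by $S+\{0,t\}$ exactly when both $v$ and $v+t$ are missed by $S$. For uniformly random $t$, the expected proportion of such $v$ is $\delta^2$, so some $t$ leaves a proportion at most $\delta^2$. Start with the set $S$ of Proposition~\ref{prop:most} and repeat this step $d=\lfloor\log_2k\rfloor+1$ times. We obtain a subspace $D$ of dimension at most $d$ such that $S+D$ misses a proportion at most $4^{-2^d}<4^{-k}$ of $W_k$. Hence $S+D=W_k$, and Lemma~\ref{lem:shift} gives
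\[
b_2(T_k)\le\lceil\gamma k\rceil+4+2d\le\gamma k+2\log_2k+7.\qedhere
\]
\end{proof}

The lower bound recovers the values $b_2(T_1)=2$ and $b_2(T_2)=4$ in Theorem~\ref{thm:old}.

\begin{ques}
Is $b_2(T_k)-\gamma k$ bounded?
\end{ques}

\subsection{Typical graphs}

Corollary~\ref{cor:count} says nothing about a graph whose order is small compared with $2^k$. Nevertheless, it yields a sharp bound for random graphs of order linear in $k$.

\begin{thm}\label{thm:typical}
Let $k\ge1$, $0<\eps\le1$, and $n\ge50k/\eps$. Let $G$ be a graph on $\{1,\dots,n\}$ chosen in either of the following ways:
\begin{enumerate}[{\it (i)}]
\item $G$ is represented by independent, uniformly random $s(1),\dots,s(n)\in W_k$;
\item $G$ is uniformly random among the graphs of rank $2k$ on $\{1,\dots,n\}$.
\end{enumerate}
Then $b_2(G)>(\gamma-\eps)k$ with probability at least $1-2^{-4k}$.
\end{thm}

\begin{proof}
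Let $m=\lfloor(\gamma-\eps)k\rfloor\le2k$. Consider the pairs $(U,\pi)$ in which $U$ is a subspace of $W_m$ and $\pi\colon U\to W_k$ is a form-preserving linear map. Such a pair is determined by the subspace $\{(u,\pi(u)):u\in U\}$ of $W_m\oplus W_k$, which is spanned by $2m$ vectors. So there are at most $2^{2m(2m+2k)}\le2^{24k^2}$ pairs. For each of them, let $\Gamma(U,\pi)=\pi(U\cap\Sigma^m)$. Choosing preimages shows that $b_2(\Gamma(U,\pi))\le m$, so Corollary~\ref{cor:count} gives
\[
|\Gamma(U,\pi)|\le2^k(3/2)^m\le(2/3)^{\eps k}\,4^k.
\]

In model {\it (i)}, suppose that $s$ is spanning and $b_2(G)\le m$. By Lemma~\ref{lem:linear}, all of $s(1),\dots,s(n)$ lie in a single set $\Gamma(U,\pi)$. The probability of this is at most
\[
2^{24k^2}(2/3)^{\eps kn}\le2^{24k^2}(2/3)^{50k^2}\le2^{-5k^2}.
\]
The probability that $s$ is not spanning, that is, that its image lies in a hyperplane, is at most $4^k2^{-n}\le2^{-48k}$. The sum of these bounds is less than $2^{-4k}$.

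By Lemma~\ref{lem:linear}, any two spanning representations of a graph in $W_k$ differ by a unique isometry. All graphs of rank $2k$ therefore have equally many of them, and model {\it (ii)} is model {\it (i)} conditioned on $s$ being spanning. In this model, the probability that $b_2(G)\le m$ is at most $2^{-5k^2}/(1-2^{-48k})<2^{-4k}$.
\end{proof}

\begin{ques}
For a fixed $c>2$, what is the typical value of $b_2(G)/k$ among graphs of rank $2k$ and order $\lfloor ck\rfloor$?
\end{ques}

\section{Disjoint Unions}\label{sec:disjoint}

In this section, we answer Question~1 of~\cite{odd2}. As in~\cite[Proposition~9]{odd2}, we place $G$ in $\Sigma^m$ and build $H$ from words orthogonal to it. The difficulty is to show that $H$ alone requires $m$ bicliques, which was checked there by computation for two examples. We arrange for Theorem~\ref{thm:delete} to give this bound exactly.

\begin{thm}\label{thm:absorb}
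For every graph $G$, there is a graph $H$ such that $b_2(G+H)=b_2(H)$.
\end{thm}

\begin{proof}
We may assume that $G$ has an edge. Take a representation of $G$ with image in $\Sigma^{m_0}$, and repeat each word $\ell$ times, where $\ell$ is a large odd integer. The result is a representation of $G$ in $\Sigma^m$, where $m=\ell m_0$. Let $P$ be the span of its image. The dimension $d$ of $P$ does not depend on $\ell$, and every nonzero $p\in P$ is nonzero in at least $\ell$ places.

Let $S$ be the set of words $v\in\Sigma^m\cap P^\perp$ such that
\begin{equation}\label{eq:far}
\text{$v+p$ has the letter $11$ in at least $\ell/4$ places for every nonzero $p\in P$,}
\end{equation}
and let $H=T_m[S]$. Since $S\subseteq P^\perp$, we have a representation of $G+H$ in $\Sigma^m$. Thus $b_2(H)\le b_2(G+H)\le m$, and it remains to prove that $b_2(H)\ge m$.

We first estimate $|S|$. Let $v$ be uniform in $\Sigma^m$, and let $p\in P$ be nonzero. At each place $i$ where $p_i\ne00$, the sign $(-1)^{\ip{v_i}{p_i}}$ has mean $\pm1/3$, and $v_i+p_i=11$ with probability $1/3$. The places are independent. Therefore, as $\ell\to\infty$,
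\[
\Pr(v\in P^\perp)=2^{-d}\sum_{p\in P}\mathbb E(-1)^{\ip vp}=2^{-d}+O(3^{-\ell}),
\]
while~\eqref{eq:far} fails with probability $o(1)$. So $|S|=(1+o(1))3^m2^{-d}$.

We claim that, for large $\ell$, every isotropic flat $\Lambda\subseteq W_m$ satisfies
\begin{equation}\label{eq:claim}
|\Lambda\cap S|\le\tfrac54\cdot2^{m-d}.
\end{equation}
Given this, Lemma~\ref{lem:flat} and Theorem~\ref{thm:delete} yield
\[
(3/2)^{b_2(H)}\ge\big(\tfrac45-o(1)\big)(3/2)^m>(3/2)^{m-1},
\]
and hence $b_2(H)\ge m$.

To prove~\eqref{eq:claim}, let $J$ be a maximal set of places such that the projection $\Lambda\to(\F^2)^J$ is surjective. Then $|\Lambda\cap\Sigma^m|\le(3/4)^{|J|}2^m$. This is at most $2^{m-d}$ if $|J|\ge3d$, so we may assume that $|J|<3d$. The $4^{|J|}$ fibers of the projection are translates of one subspace $K_0$. By the maximality of $J$, at most two letters occur in each place among the words of $K_0$, and the same is then true of every fiber.

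Call a place {\em tight} for a fiber $K$ if at most one letter of $\Sigma$ occurs there among the words of $K$. If $K$ has $e$ tight places, then $|K\cap\Sigma^m|\le2^{m-e}$. Call $K$ {\em heavy} if it has at most $7d+2$ tight places. Together, the fibers which are not heavy contain at most
\[
4^{3d}\cdot2^{m-7d-2}=\tfrac14\cdot2^{m-d}
\]
words of $S$. It remains to show that the heavy fibers, if there are any, contain at most $2^{m-d}$.

Let $I$ be the set of places which are tight for some heavy fiber. For large $\ell$, we have $|I|\le(7d+2)4^{3d}<\ell/4$. In a place $i\notin I$, the letters of a heavy fiber form a two-element subset of $\Sigma$ which is a coset of the projection of $K_0$. Only one of the two cosets avoids $11$, so this subset $\Pi_i$ is the same for all heavy fibers. The product $\Pi=\prod_{i\notin I}\Pi_i$ is contained in $\Sigma^{m-|I|}$. It is a translate of an isotropic subspace $\Pi_0\subseteq W_{m-|I|}$ of dimension $m-|I|$, and so $\Pi_0^\perp=\Pi_0$.

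Every word in a heavy fiber now has the form $(a,b)$, with $a\in W_{|I|}$ and $b\in\Pi$. Differences of such words are pairwise orthogonal because $\Lambda$ is an isotropic flat, and their second components are pairwise orthogonal because $\Pi$ is. Their first components are thus pairwise orthogonal as well, so at most $2^{|I|}$ values of $a$ occur.

Fix $a$, and suppose that $\{a\}\times\Pi$ contains some $v\in S$. If a nonzero $p\in P$ were orthogonal to $\{0\}\times\Pi_0$, then its second component would lie in $\Pi_0$. The word $v+p$ would then have the letter $11$ only in places of $I$, contrary to~\eqref{eq:far}. Hence the $d$ linear equations defining $P^\perp$ are independent on $\{0\}\times\Pi_0$, and exactly $2^{m-|I|-d}$ words of $\{a\}\times\Pi$ lie in $P^\perp$. Summing over $a$, we find at most $2^{m-d}$ words of $S$ in the heavy fibers. This proves~\eqref{eq:claim}.
\end{proof}

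\section{Complexity}\label{sec:complexity}

We now consider the problem of computing $b_2(G)$ from the adjacency matrix of $G$, first exactly and then approximately.

\subsection{Perfect odd covers}\label{sub:np}

Our reduction passes through a problem about bases. A {\em demand} in a vector space $U$ is a pair $(u,B)$ consisting of a vector $u$ and a subspace $B$. A basis of $U$ {\em meets} this demand if every basis vector appearing in the expansion of $u$ belongs to $B$.

\begin{lem}\label{lem:demand}
Given a list of demands in $U=\F^k$, one can construct in polynomial time a graph which has a perfect odd cover if and only if some basis of $U$ meets all of the demands.
\end{lem}

\begin{proof}
Let $U^*$ be the dual space, and identify $W_k$ with $U\oplus U^*$, so that $\ip{(u,\alpha)}{(u',\alpha')}=\alpha(u')+\alpha'(u)$. Let $S$ consist of the following vectors:
\begin{enumerate}[{\it (i)}]
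\item $(u,0)$, where $u$ is a standard basis vector of $U$ or a sum of two distinct ones;
\item $(0,\alpha)$, where $\alpha$ is a standard basis vector of $U^*$ or a sum of two distinct ones;
\item $(u,\alpha)$, where $(u,B)$ is a demand and $\alpha$ runs over a fixed basis of the space of functionals vanishing on $B$.
\end{enumerate}
Since $S$ spans $W_k$, the graph $G=T_k[S]$ has rank $2k$.

Suppose that a basis $e_1,\dots,e_k$, with dual basis $e_1^*,\dots,e_k^*$, meets the demands. Let $f_i(u,\alpha)=e_i^*(u)$ and $g_i(u,\alpha)=\alpha(e_i)$. Then
\begin{equation}\label{eq:fg}
\ip v{v'}=\sum_{i=1}^k\big(f_i(v)g_i(v')+g_i(v)f_i(v')\big)\qquad\text{for all }v,v'\in W_k.
\end{equation}
Clearly $f_ig_i=0$ on the vectors in {\it (i)} and {\it (ii)}. For a vector in {\it (iii)}, $f_i(u,\alpha)=1$ implies that $e_i\in B$, and so $g_i(u,\alpha)=0$. The supports of $f_i$ and $g_i$ in $S$ are therefore disjoint, and these $k$ pairs of sets form a perfect odd cover.

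Conversely, a perfect odd cover is a representation of $G$ in $\Sigma^k$. By Lemma~\ref{lem:linear}, it is the restriction to $S$ of an isometry. The coordinates of this isometry are nonzero linear functionals $f_i,g_i$ which satisfy~\eqref{eq:fg} and have $f_ig_i=0$ on $S$.

If neither $f_i$ nor $g_i$ vanished on $U$, there would be standard basis vectors $a,b$ of $U$ with $f_i(a)=g_i(b)=1$. Then $f_ig_i$ would equal $1$ at one of $a$, $b$, and $a+b$, contradicting {\it (i)}. So one of $f_i,g_i$ vanishes on $U$, and likewise one of them vanishes on $U^*$. Both are nonzero, so after possibly exchanging them, $f_i$ vanishes on $U^*$ and $g_i$ vanishes on $U$. In particular, $g_i(u,\alpha)=\alpha(e_i)$ for some $e_i\in U$.

Applying~\eqref{eq:fg} to $(u,0)$ and $(0,\alpha)$ for all $\alpha$ gives $u=\sum_if_i(u,0)e_i$ for every $u\in U$. Hence $e_1,\dots,e_k$ is a basis. Let $(u,B)$ be a demand, and suppose that $e_i$ appears in the expansion of $u$. Then $f_i(u,\alpha)=1$, and so $\alpha(e_i)=0$, for each of the corresponding vectors $(u,\alpha)$ in {\it (iii)}. It follows that $e_i\in B$.
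\end{proof}

\begin{thm}\label{thm:np}
Deciding whether a graph has a perfect odd cover is NP-complete. In particular, computing $b_2$ is NP-hard.
\end{thm}

\begin{proof}
A perfect odd cover can be verified in polynomial time. For hardness, we reduce from $3$-colorability, which is NP-complete~\cite{GJS}. By Lemma~\ref{lem:demand}, it suffices to turn a graph $F$ into a list of demands which can all be met exactly when $F$ is $3$-colorable.

For each vertex $a$ of $F$, take a two-dimensional space $E_a$ with nonzero vectors $a_1,a_2,a_3$, and let $E=\bigoplus_aE_a$. Obtain $U$ from $E$ by adjoining two new independent vectors $z=z_{ab,c}$ and $z'=z'_{ab,c}$ for each edge $ab$ and each color $c\in\{1,2,3\}$. The demands are:
\begin{enumerate}[{\it (i)}]
\item $(a_c,E_a)$ for each vertex $a$ and color $c$;
\item $(z,\spn\{z,a_c,b_c\})$ and $(z',\spn\{z',a_c,b_c\})$ for each edge $ab$ and color $c$;
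\item $(z+z',B_{ab,c})$ for each edge $ab$ and color $c$, where $B_{ab,c}$ consists of the sums of an even number of the vectors $z,z',a_c,b_c$.
\end{enumerate}

Let $\kappa$ be a proper $3$-coloring of $F$. For each vertex $a$, select the two vectors $a_c$ with $c\ne\kappa(a)$. For each edge $ab$ and color $c$, some $t\in\{a_c,b_c\}$ has been selected, and we also select $z+t$ and $z'+t$. The selected vectors form a basis, which clearly meets the demands in {\it (i)}. The expansions
\[
z=(z+t)+t,\qquad z'=(z'+t)+t,\qquad z+z'=(z+t)+(z'+t)
\]
show that it meets the others.

Conversely, suppose that a basis $\mathcal E$ meets all of the demands. By {\it (i)}, each $E_a$ is spanned by members of $\mathcal E$, so exactly two of $a_1,a_2,a_3$ belong to $\mathcal E$. Let $\kappa(a)$ be the index of the third. The members of $\mathcal E$ found so far span $E$. Hence no other member lies in $E$, and no two other members have their sum in $E$.

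Assume that $\kappa(a)=\kappa(b)=c$ for some edge $ab$. Then $\spn\{a_c,b_c\}$ contains no member of $\mathcal E$. By {\it (ii)}, every term in the expansion of $z$ lies in $z+\spn\{a_c,b_c\}$. Two such terms would have their sum in $E$, so there is only one, and $z\in\mathcal E$. Similarly, $z'\in\mathcal E$. But then $z$ appears in the expansion of $z+z'$ although $z\notin B_{ab,c}$, contrary to {\it (iii)}. Thus $\kappa$ is a proper coloring.
\end{proof}

\subsection{Approximation}\label{sub:approx}

Theorem~\ref{thm:typical} provides random graphs with $b_2$ close to $\gamma k$. We now construct graphs which look the same to an efficient observer but have $b_2$ close to $k$. The first step uses an idea of Kuznetsov and Tsybakov~\cite{KT} from coding for memories with defective cells.

\begin{prop}\label{prop:sparse}
Let $0<\delta<1/2$, and let $F$ and $Q$ be $n\times k$ matrices. Suppose that $Q=L+E$, where $L$ has rank at most $d$ and each row of $E$ has at most $\delta k$ ones. Then the graph $G$ with adjacency matrix $FQ^\T+QF^\T$ satisfies
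\[
b_2(G)\le k+2d+2\lceil h(\delta)k\rceil.
\]
\end{prop}

\begin{proof}
Let $\rho=\lceil h(\delta)k\rceil$. In a uniformly random $\rho\times k$ matrix, a given nonempty set of columns sums to zero with probability $2^{-\rho}$. There are fewer than $2^{h(\delta)k}$ nonempty sets of at most $\delta k$ columns, so in some $\rho\times k$ matrix every such set is independent. The row space $C$ of this matrix projects onto every set of at most $\delta k$ coordinates.

Write a word of $W_k$ as a pair $(x,y)$ of vectors in $\F^k$, and denote the rows of a matrix by subscripts. Then $j\mapsto(F_j,Q_j)$ is a representation of $G$. Choose $c_j\in C$ which agrees with $F_j$ on the support of $E_j$. We have
\[
(F_j,Q_j)=(F_j+c_j,E_j)+(c_j,L_j).
\]
The first summand lies in $\Sigma^k$. The second lies in the product of $C$ with the row space of $L$, which has dimension at most $\rho+d$. Now apply Lemma~\ref{lem:shift}.
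\end{proof}

The {\em learning parity with noise (LPN) assumption}~\cite{BFKL}, which we need only for a linear number of samples, is the following statement. Fix a rational $\eta\in(0,1/2)$ and a positive integer $c$. Let $M\in\F^{cd\times d}$, $z\in\F^d$, and $u\in\F^{cd}$ be independent and uniformly random, and let $e\in\F^{cd}$ have independent entries, each equal to $1$ with probability $\eta$. Then, for every randomized polynomial-time algorithm, the probabilities of accepting $(M,Mz+e)$ and of accepting $(M,u)$ differ by $d^{-\omega(1)}$ as $d\to\infty$. Alekhnovich~\cite{Alek} used assumptions of this kind to show that matrices close to low rank are hard to distinguish from random ones, and we use his idea below.

\begin{thm}\label{thm:approx}
Let $0<\eps<1/2$.
\begin{enumerate}[{\it (i)}]
\item There is a deterministic polynomial-time algorithm which, given a graph $G$, finds an odd cover of size at most $(\gamma+\eps)b_2(G)$.
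\item Under the LPN assumption, there is no randomized polynomial-time algorithm which, for every graph $G$, returns a number between $b_2(G)$ and $(\gamma-\eps)b_2(G)$ with probability at least $2/3$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with {\it (i)}. By Theorem~\ref{thm:main}, we can fix $k_0$ and a representation of $T_{k_0}$ in $\Sigma^{m_0}$ with $m_0\le(\gamma+\eps/2)k_0$. Given $G$, compute a spanning representation in $W_k$, where $2k=r_2(G)$. If $k<4k_0/\eps$, then its image is one of boundedly many sets, and a minimum odd cover can be looked up. Otherwise, pad each word with zeros, cut it into $\lceil k/k_0\rceil$ blocks of $k_0$ places, and replace each block by its image in $\Sigma^{m_0}$. This preserves the form, and so it yields an odd cover of size at most
\[
(\gamma+\eps/2)(k+k_0)\le(\gamma+\eps)k\le(\gamma+\eps)b_2(G).
\]

For {\it (ii)}, suppose that such an algorithm exists. Fix a dyadic rational $\eta\in(0,1/4)$ with $h(2\eta)\le\eps/20$, and fix integers $a\ge20/\eps$ and $c\ge100a/\eps$. For large $d$, let $k=ad$ and $n=cd$. We test a matrix $Q\in\F^{n\times k}$ as follows. Choose $F\in\F^{n\times k}$ uniformly at random, run the algorithm on the graph $G$ with adjacency matrix $FQ^\T+QF^\T$, and accept if the output is at most $(\gamma-\eps/2)k$.

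If $Q$ is uniformly random, then $G$ is represented by $n\ge100k/\eps$ independent, uniformly random vectors of $W_k$. By Theorem~\ref{thm:typical}, $b_2(G)>(\gamma-\eps/2)k$ with probability $1-o(1)$. So the test accepts with probability at most $1/3+o(1)$.

Suppose instead that the columns of $Q$ are independent samples of $Mz+e$ with a common matrix $M$. Then $Q=L+E$, where $L$ has rank at most $d$ and the entries of $E$ are independently $1$ with probability $\eta$. By Chernoff's inequality, with probability at least $1-ne^{-\eta k/3}=1-o(1)$, every row of $E$ has at most $2\eta k$ ones. In that case, Proposition~\ref{prop:sparse} gives
\[
b_2(G)\le k+\frac{\eps k}{10}+\frac{\eps k}{10}+2\le\Big(1+\frac\eps4\Big)k.
\]
Since $(\gamma-\eps)(1+\eps/4)\le\gamma-\eps/2$, the test accepts with probability at least $2/3-o(1)$.

Finally, let $p_i$ be the probability that the test accepts when the first $i$ columns of $Q$ are samples of $Mz+e$ and the others are uniform. We have shown that $p_k-p_0\ge1/3-o(1)$. Given a pair $(M,y)$, choose $i\in\{1,\dots,k\}$ uniformly at random. Build $Q$ from $i-1$ fresh samples of $Mz+e$, followed by $y$, followed by $k-i$ uniform columns, and run the test. The acceptance probabilities for $y=Mz+e$ and for $y=u$ differ by
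\[
\frac1k\sum_{i=1}^k(p_i-p_{i-1})\ge\frac{1/3-o(1)}{ad},
\]
contradicting the LPN assumption.
\end{proof}

Proposition~\ref{prop:sparse} also suggests why the rank bound has been nearly tight for the families studied in~\cite{odd1,odd2}, apart from those of exponential order. If a graph of large rank $2k$ has $b_2(G)\ge(1+\eps)k$, then the matrix $Q$ read off from a spanning representation differs from every matrix of rank at most $\eps k/5$ in $\Omega_\eps(k)$ entries of some row. This is a form of rigidity in the sense of Valiant~\cite{Valiant}, and we know of no explicit matrices with this property whose number of rows is polynomial in $k$. A deterministic reduction proving Theorem~\ref{thm:approx}{\it (ii)} from $\mathrm P\ne\mathrm{NP}$ would therefore seem hard to find.

\begin{ques}
Is it NP-hard under randomized reductions to approximate $b_2$ within every factor smaller than $\gamma$?
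\end{ques}

\end{document}
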